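# Harmonic Invariant Least Squares: Causal Regression without Subset Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the causal coefficient of a response from a few environments in which unknown covariates have been intervened on. When interventions can change regression coefficients, general methods such as environment invariant linear least squares search over subsets of covariates, and the problem is NP-hard in the worst case. We show that no search is needed when each environment leaves enough of the *other* mechanisms intact. Our estimator adds to least squares a quadratic penalty, built from harmonic means of squared covariance differences, and has a closed form. The underlying linear structural model may be dense, cyclic, confounded and unfaithful. The causal coefficient is identified for almost all interventions under two conditions: the covariates that are children of the response, or confounded with it, are targeted twice, and the targets satisfy a Hall-type expansion condition. If interventions may change the dependence on any variable, three environments suffice when fewer than half of the mechanisms change. Neither the number three nor the fraction one half can be improved. We prove a non-asymptotic error bound of order $\sqrt{p/n}$ for $p$ covariates and $n$ observations per environment. For dense random interventions its constants are free of the dimension, so a bounded number of environments and $O(p)$ observations suffice even when every covariate is intervened on.

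**Keywords:** Invariance, Multiple Environments, Hidden Confounding, Sparse Mechanism Shift, Matrix Pencil, Least Squares.

## 1 Introduction

The idea that a causal equation keeps its form when other parts of a system are disturbed goes back to Haavelmo (1944). Peters et al. (2016) turned it into a statistical method. Fan et al. (2024) then showed that their environment invariant linear least squares (EILLS) estimator attains the least squares rate from as few as two environments. Both methods use the stability of a single equation, that of the response, and both search over subsets of the covariates.

Imagine a laboratory that measures a phenotype and a thousand genes, in untreated cells and under a few drugs. Each drug changes how some unknown genes respond to their regulators. Some genes cause the phenotype, some are its effects, and some share unmeasured causes with it. A method that looks only at the equation of the phenotype has to sort them by trial. It ignores the fact that each drug leaves hundreds of other equations unchanged. We show that those equations reduce the problem to linear algebra.

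### 1.1 The Problem under Study

We observe $n$ independent copies of $(x^{(e)},y^{(e)})\in\mathbb R^p\times\mathbb R$ in each environment $e=0,1,\dots,K$, where
$$y^{(e)}=(\beta^*)^\top x^{(e)}+\varepsilon_y^{(e)} .$$
Environment $0$ is a reference. In every other environment, the structural equations of an unknown set of covariates have new coefficients and new noise variances. The equation of $y$ is not intervened on, but its noise may be correlated with any covariate, including its causes. We want to estimate $\beta^*$ in polynomial time without knowing the graph or the targets.

### 1.2 Related Works

Fan et al. (2024) exclude hidden confounding of the response, and they ask whether their statistical guarantees can be had at polynomial cost. Gu et al. (2025) showed that this is impossible under the EILLS identification condition alone, unless NP has randomized polynomial-time algorithms. Their relaxation is efficient when spurious variables are exposed by subsets of bounded size. Gradient heuristics (Gu et al., 2024) and mixed-integer programs (Zhang et al., 2026) speed up the search without a polynomial bound.

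The other efficient methods we know for this problem restrict the interventions. Causal Dantzig (Rothenhäusler et al., 2019), backShift (Rothenhäusler et al., 2015) and NegDRO (Wang et al., 2024) allow hidden confounding, but their guarantees are for *additive* interventions, which leave all coefficients fixed. Hyttinen et al. (2012) handle cycles and confounding with hard interventions on known targets.

The hypothesis that each environment changes only some mechanisms is called sparse mechanism shift (Schölkopf et al., 2021). Perry et al. (2022) use it to score acyclic graphs. Kernels and ranges of differences of covariance or precision matrices appear in Wang et al. (2022) and Squires et al. (2023). Lee et al. (2026) learn linear causal representations from few environments with unknown multi-node targets.

Finding a subspace on which several covariance matrices agree is the problem of stationary subspace analysis (von Bünau et al., 2009; Király et al., 2012). Over finite fields it is key recovery for oil-and-vinegar signatures, where half the dimension is also the critical size (Kipnis and Shamir, 1998). We borrow this viewpoint, along with a fact from Kronecker's theory of matrix pencils (Gantmacher, 1959).

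### 1.3 New Contributions and Comparison with Predecessors

The work above leaves the following question open.

> *Can $\beta^*$ be estimated at the least squares rate, in polynomial time and from a bounded number of environments, when unknown interventions change the coefficients of a dense causal model?*

We answer yes, under an explicit condition on the targets.

- Theorem 4.1 identifies $\beta^*$ for an arbitrary reference model and almost all interventions. It allows cycles and hidden confounding, and requires neither sparsity nor faithfulness.
- For unrestricted interventions, three environments suffice if fewer than half of the mechanisms change. Proposition 4.3 shows that two environments do not suffice, and that three do not suffice beyond one half.
- Theorem 4.4 bounds the error of a closed-form estimator by a multiple of $\sqrt{p/n}$. Theorem 4.5 shows that this multiple is free of the dimension for dense random interventions.

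To our knowledge, this is the first polynomial-time estimator with such guarantees for unknown interventions that change coefficients. It avoids the known hardness result because it uses invariances that EILLS does not assume. The two sets of assumptions are therefore not nested; see Section 6.

## 2 Setup and Background

### 2.1 Multi-Environment Linear Model

Let $d=p+1$ and $z=(x,y)$, so that $y=z_d$. In environment $e$,
$$z^{(e)}=(B+\Gamma^{(e)})z^{(e)}+\varepsilon^{(e)},\qquad \mathbb E\,\varepsilon^{(e)}=0,\qquad \operatorname{Cov}(\varepsilon^{(e)})=\Omega+\Lambda^{(e)},\tag{2.1}$$
with $\Gamma^{(0)}=\Lambda^{(0)}=0$. The matrix $B$ has zero diagonal, each $I-B-\Gamma^{(e)}$ is invertible, and each $\Omega+\Lambda^{(e)}$ is positive definite. The last row of $B$ is $(\beta^*,0)$. Off-diagonal entries of $\Omega$ represent hidden confounding.

Environment $e\ge1$ has a set of *targets* $\mathcal I_e\subseteq[p]$, and $\Lambda^{(e)}$ is supported on $\mathcal I_e\times\mathcal I_e$. Each variable $c$ has a set of *inputs* $P_c\subseteq[d]\setminus\{c\}$, whose coefficients an intervention on $c$ may change. That is, $\Gamma^{(e)}_{cj}=0$ unless $c\in\mathcal I_e$ and $j\in P_c$. Three choices are of interest:

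- If $P_c$ is the parent set of $c$, we have the usual soft intervention.
- If $P_c=\emptyset$, the intervention is additive.
- If $P_c=[d]\setminus\{c\}$, we call the intervention *unrestricted*.

The targets in $R_e=\{c\in\mathcal I_e:P_c\ne\emptyset\}$ are called *rewired*. None of these sets is known to the estimator.

The phrase *for almost all interventions* refers to Lebesgue measure on the free entries of the $\Gamma^{(e)}$ and the free diagonal entries of the $\Lambda^{(e)}$. All other quantities, including $B$ and $\Omega$, are fixed and arbitrary.

### 2.2 Notations

Let $\Sigma^{(e)}$ be the covariance matrix of $z^{(e)}$, and $\hat\Sigma^{(e)}$ its sample second-moment matrix. Put $T=(I-B)^{-1}$. Let $v_j$ be the $j$th row of $I-B$, and define
$$v^*=v_d=(-\beta^*,1),\qquad \mathcal V(A)=\operatorname{span}\{v_j:j\notin A\}.$$
Let $\mathcal I_*$ be the set of variables targeted in at least two environments, and let $P(J)=\bigcup_{c\in J}P_c$.

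We write $u_j$ for the $j$th unit vector and $\mathbb R^A$ for the vectors supported on $A$. The last coordinate of $v$ is $u_d^\top v$. Norms are Euclidean or operator norms.

## 3 Methodology

### 3.1 Harmonic Invariance Regularizer

For $v\in\mathcal V(\mathcal I_e)$, the variable $v^\top z$ is a combination of unchanged noises. So the quadratic form $\Sigma^{(e)}-\Sigma^{(0)}$ vanishes on $\mathcal V(\mathcal I_e)$. Under additive interventions more is true: $(\Sigma^{(e)}-\Sigma^{(0)})v^*=0$. This is the estimating equation behind Causal Dantzig. It fails in general once a child of $y$ is rewired.

However, each rewired target removes at most one dimension of $\mathcal V(\mathcal I_e)$ from the kernel of $\Sigma^{(e)}-\Sigma^{(0)}$, and different interventions remove different dimensions. We should therefore *add* kernels rather than intersect them.

Assume $K\ge2$, and fix a finite grid $\mathcal G\subset[0,1]$ containing $0$ and $1$. For $1\le e<f\le K$ and $t\in\mathcal G$, define
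$$\Delta_{ef,t}=(1-t)\Sigma^{(e)}+t\Sigma^{(f)}-\Sigma^{(0)},\qquad \mathcal W_{ef}=\sum_{t\in\mathcal G}\ker\Delta_{ef,t},\qquad \mathcal W=\bigcap_{e<f}\mathcal W_{ef}.$$
The subspace $\mathcal W$ is the null space of the convex quadratic form
$$\mathsf J(v)=\sum_{e<f}\min\Big\{\sum_{t\in\mathcal G}\|\Delta_{ef,t}\,w_t\|^2:\ \sum_{t\in\mathcal G}w_t=v\Big\}.$$

### 3.2 Our Approach

Let $\hat\Delta_{ef,t}$ be the sample version of $\Delta_{ef,t}$. For a tuning parameter $\delta>0$, put
$$\hat\Phi=\sum_{e<f}\Big[\sum_{t\in\mathcal G}\big(\hat\Delta_{ef,t}^2+\delta^2I\big)^{-1}\Big]^{-1}.$$
Up to a constant factor, each summand is a harmonic mean of matrices. By the variational formula for parallel sums (Anderson and Duffin, 1969),
$$v^\top\hat\Phi v=\sum_{e<f}\min\Big\{\sum_{t}\big(\|\hat\Delta_{ef,t}w_t\|^2+\delta^2\|w_t\|^2\big):\ \sum_tw_t=v\Big\}.\tag{3.1}$$
The *harmonic invariant least squares* estimator is
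$$\hat\beta=\operatorname*{argmin}_{\beta\in\mathbb R^p}\ v^\top\hat\Sigma^{(0)}v+\delta^{-1}v^\top\hat\Phi v,\qquad v=(-\beta,1).\tag{3.2}$$
Equivalently, $(-\hat\beta,1)$ is proportional to $\hat w=(\hat\Sigma^{(0)}+\delta^{-1}\hat\Phi)^{-1}u_d$. Computing it takes $O(Knd^2+K^2|\mathcal G|d^3)$ arithmetic operations. The parameter $\delta$ is set to the sampling error of the covariance matrices, so it does not depend on the strength of the heterogeneity.

## 4 Theory

### 4.1 Identification at the Population Level

**Condition 4.1 (Coverage).** Every $j\in[p]$ with $B_{jd}\ne0$ or $\Omega_{jd}\neq0$ belongs to $\mathcal I_*$.

In words, children of $y$ and covariates confounded with $y$ are targeted at least twice.

Call $N\subseteq[p]$ an *upstream block* if $B_{N,N^c}=0$, $\Omega_{N,N^c}=0$, and $P_c\subseteq N$ for all $c\in N$. The empty set is always an upstream block.

**Condition 4.2 (Expansion).** For every pair $e<f$ there is an upstream block $N$ such that, with $U=[d]\setminus(N\cup\mathcal I_e\cup\mathcal I_f)$,
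$$\rho(J):=\operatorname{rank}\,(T\Omega)_{P(J),U}>|J|\qquad\text{for every nonempty }J\subseteq(R_e\cup R_f)\setminus N .$$

The matrix $(T\Omega)_{P(J),U}$ is the reference covariance between the inputs of $J$ and the unchanged noises. Additive targets need no inputs. The condition also concerns only two environments at a time, so the union of all target sets may be $[p]$.

**Remark 4.1 (Checking expansion).** Since $T\Omega$ is invertible, $\rho(J)\ge|P(J)|-|U^c|$ for every reference model. If $B$ is acyclic and $\Omega$ is diagonal, all principal submatrices of $T\Omega$ are invertible, so $\rho(J)\ge|P(J)\cap U|$. It then suffices that every nonempty set of rewired targets has more untouched inputs than members. By double counting, this holds if each rewired target has at least $m\ge2$ inputs in $U$, and each variable in $U$ is an input of fewer than $m$ rewired targets.

**Theorem 4.1 (Identification).** *Let $\mathcal G=\{i/(d+1):0\le i\le d+1\}$. For almost all interventions the following hold.*

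1. *Without any condition, $\mathcal W_{ef}\subseteq\mathcal V(\mathcal I_e\cap\mathcal I_f)$ for all $e<f$. Hence $\mathcal W\subseteq\mathcal V(\mathcal I_*)$.*
2. *Under Condition 4.2, $\mathcal W_{ef}\supseteq\mathcal V\big(N\cup(\mathcal I_e\cap\mathcal I_f)\big)$, where $N$ is the block of that pair.*
3. *Under Conditions 4.1 and 4.2,*
$$v^*\ \text{is the unique minimizer of}\ \ v^\top\Sigma^{(0)}v\ \ \text{over}\ \{v\in\mathcal W:u_d^\top v=1\}.\tag{4.1}$$

Part 1 describes what happens when the conditions fail. Every predictor admitted by $\mathcal W$ still has a risk that is unaffected by arbitrary interventions on $\mathcal I_*$.

**Remark 4.2 (Majority rule).** Let $K=2$, $d\ge4$ and $\mathcal I_1=\mathcal I_2=\mathcal I$, with unrestricted interventions. The first bound in Remark 4.1 gives Condition 4.2 whenever $|\mathcal I|<d/2$. So three environments identify $\beta^*$ in any reference model, provided that $\mathcal I$ contains fewer than half of the variables and satisfies Condition 4.1.

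**Remark 4.3 (Mixed covariates).** If $x$ is replaced by $Sx$ for an unknown invertible $S$, every kernel is transformed by $\operatorname{diag}(S^{-\top},1)$. So (4.1) recovers the causal predictor from the mixed covariates as well. This is the scrambled setting of Arjovsky et al. (2019), where a search over subsets of covariates does not apply.

The same subspaces can recover every equation of the model.

**Corollary 4.2.** *Allow $y$ to be a target, and let Condition 4.2 hold with $N=\emptyset$. Suppose that for any two variables $c\ne j$, some set $\mathcal I_e\cap\mathcal I_f$ with $e<f$ contains $c$ but not $j$. Then, for almost all interventions, the rows of $I-B$ can be computed from the $\Sigma^{(e)}$ with polynomially many arithmetic operations, up to order and scale. If $B$ is acyclic, this determines $B$ and $\Omega$.*

If each variable is targeted independently with a fixed probability in $(0,1)$, a union bound shows that $K=O(\log d)$ gives the separation property in the corollary with high probability.

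### 4.2 Three Environments and One Half Are Sharp

**Proposition 4.3.** *Let $B$ be acyclic and $\Omega$ diagonal. Let all environments $e\ge1$ apply unrestricted interventions to the same set $\mathcal I$, which contains the children of $y$. Suppose that either*

*(a) $K=1$ and $2\le|\mathcal I|\le d/2$, or*

*(b) $K=2$ and $|\mathcal I|\ge d/2+1$.*

*Then, for almost all interventions, another model of the form (2.1) has the same targets, the same covariance matrices in all environments, and a different $\beta^*$. In that model, which may be cyclic, $y$ is again unconfounded and $\mathcal I$ again contains its children.*

For Gaussian noise the two models give the same data, so no estimator is consistent at both. Remark 4.2 and part (b) together leave only one value of $|\mathcal I|$ undecided for each $d$.

### 4.3 Statistical Analysis of the Estimator

**Condition 4.3 (Regularity).** For some $\kappa\ge1$, we have $\Sigma^{(0)}\succeq\kappa^{-1}I$, and $\mathbb E\exp(a^\top z^{(e)})\le\exp(\kappa\|a\|^2/2)$ for all $a$ and $e$.

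Two population quantities measure the heterogeneity. Let $s^2$ be the smallest positive eigenvalue of $\mathsf J$, with $s=\infty$ if $\mathsf J=0$. Let
$$\ell^2=\max_{v\in\mathcal W,\ \|v\|\le1}\ \sum_{e<f}\min\Big\{\sum_t\|w_t\|^2:\ \sum_tw_t=v,\ \ \Delta_{ef,t}w_t=0\ \text{for all }t\Big\}.$$
Put $\omega=1+\ell+1/s$, which is always finite. It plays the role of the critical threshold $\gamma^*$ in the analysis of EILLS. Let $\sigma^2=\Omega_{dd}$.

**Theorem 4.4 (Non-asymptotic error bound).** *Assume Condition 4.3, and assume (4.1) for the grid in use. There is a universal constant $C_0$ with the following property. If $\nu>0$ and*
$$C_0\,\kappa\sqrt{\frac{d+\log K+\nu}{n}}\ \le\ \delta\ \le\ \min\Big\{\frac1\kappa,\ \frac1{62\,\kappa^4\sigma^2\omega^2}\Big\},$$
*then with probability at least $1-e^{-\nu}$,*
$$\|\hat\beta-\beta^*\|\le124\,\kappa^4\sigma^2\omega^2\,\|v^*\|\,\delta .$$

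With the smallest allowed $\delta$, the error has order $\sqrt{p/n}$. This is the rate of least squares without endogeneity, and of EILLS with a fixed number of environments. The proof uses the model only through (4.1), so the theorem also covers nonlinear interventions for which (4.1) holds.

### 4.4 Dimension-Free Constants for Dense Interventions

Theorem 4.4 would be of little use if $\omega$ grew quickly with $p$. It does not in the following dense regime, whose reference model is arbitrary apart from its conditioning.

**Theorem 4.5.** *Fix $\kappa_0\ge1$, $\alpha\in(0,1]$ and $0<\theta\le1/(6\kappa_0)$. Suppose that:*

- *$\|I-B\|$, $\|T\|$, $\|\Omega\|$ and $\|\Omega^{-1}\|$ are at most $\kappa_0$;*
- *every nonempty $P_c$ has at least $\alpha d$ elements, and $|\mathcal I_e|\le\alpha d/20$ for all $e$;*
- *the free entries of the $\Gamma^{(e)}$ are independent $N(0,\theta^2/d)$ variables;*
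- *each $\Lambda^{(e)}$ is diagonal, with entries in $[\theta,\kappa_0]$ on $\mathcal I_e$.*

*Take $\mathcal G=\{0,1\}$. There are $c,C>0$, depending only on $(\kappa_0,\alpha,\theta)$, such that with probability at least $1-2K^2e^{-cd}$,*
$$\mathcal W=\mathcal V(\mathcal I_*),\qquad s\ge c,\qquad \ell\le CK,\qquad cI\preceq\Sigma^{(e)}\preceq CI\ \text{ for all }e .$$
*On this event, Condition 4.1 implies (4.1). For Gaussian noise and $n\ge CK^4(d+\log K+\nu)$, the estimator with the smallest $\delta$ allowed in Theorem 4.4 then satisfies*
$$\|\hat\beta-\beta^*\|\le CK^2\sqrt{(d+\log K+\nu)/n}$$
*with probability at least $1-e^{-\nu}$.*

For example, let $d$ be large. Split the covariates into $O(1/\alpha)$ groups of size at most $\alpha d/20$, and intervene twice on each group. Then Condition 4.1 holds whatever the graph and the confounding are. A bounded number of environments, $O(p)$ observations and $O(p^3)$ operations estimate $\beta^*$ to any fixed accuracy.

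## 5 An Illustration by Structural Causal Model

**Three variables.** Let $x_1=\varepsilon_1$ and $y=x_1+\varepsilon_3$, with independent standard normal noises. In environments $0$, $1$ and $2$, let $x_2$ equal
$$y+\varepsilon_2,\qquad 2y+\varepsilon_2,\qquad 2y-2x_1+\varepsilon_2,$$
respectively. Here $\beta^*=(1,0)$, while least squares in the reference environment gives $(1/2,1/2)$. In the order $(x_1,x_2,y)$,
$$\Sigma^{(1)}-\Sigma^{(0)}=\begin{pmatrix}0&1&0\\1&6&2\\0&2&0\end{pmatrix},\qquad \Sigma^{(2)}-\Sigma^{(0)}=\begin{pmatrix}0&-1&0\\-1&2&0\\0&0&0\end{pmatrix}.$$
The kernels correspond to the residuals $y-2x_1$ and $y$, and neither is causal. Their span consists of the combinations of $x_1$ and $y$. Least squares within this span returns $y-x_1$.

**A complete graph.** Let the reference model be acyclic and unconfounded, and let $P_c$ contain all predecessors of $c$ in a causal order. Target each covariate independently in each environment, with a fixed probability $0<q<1-1/\sqrt2$. Taking $K$ of order $\log p$ gives Condition 4.1 with high probability.

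For a pair $e<f$, let $W_m$ be the number of variables outside $\mathcal I_e\cup\mathcal I_f$ minus the number inside it, among the first $m$ in the causal order. Let $N$ consist of the first $m_0$ variables, where $m_0$ is the last minimizer of $W_m$ over $0\le m\le d$. Then $W_m>W_{m_0}$ for all $m>m_0$. Hence $|P(J)\cap U|>|J|$ for every nonempty set $J$ of rewired targets outside $N$.

The walk $W_m$ has positive drift. By Hoeffding's inequality, $m_0\le C_q\log p$ for all pairs with high probability. Theorem 4.1 therefore applies unless $y$ is among the first $C_q\log p$ variables, although the Markov blanket of $y$ may contain every covariate.

## 6 Discussion

The mechanisms that an intervention leaves alone carry enough information to remove both the subset search and the exclusion of hidden confounding from invariance learning. This comes at a price.

### 6.1 Assumptions That EILLS Does Not Need

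We require the noise variance of $y$ to be invariant, and we require enough unchanged linear equations besides that of $y$. Outside the upstream block, a rewired variable must have at least two inputs. So a child whose only parent is $y$, and whose slope changes, is not covered. Two rewirings of the same target must also differ, which places repeated hard interventions in the exceptional null set. Small, sparse and unconfounded problems remain better suited to subset search.

### 6.2 Sample Size

Theorem 4.4 needs $n\gtrsim p$, and we have no high-dimensional version. Outside the regime of Theorem 4.5 we have shown only that $\omega$ is finite. It would be useful to bound it in terms of quantitative expansion of the graph.

# Supplemental Material

## A Proofs for Population-level Results

### A.1 Preliminaries

We work with the reference residuals $\xi=(I-B)z$. A vector $v$ corresponds to $a=T^\top v$, so that $v^\top z=a^\top\xi$. Under this correspondence $v_j$ becomes $u_j$, and $\mathcal V(A)$ becomes $\mathbb R^{A^c}$.

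Put $H_e=\Gamma^{(e)}T$, whose rows outside $R_e$ vanish. By (2.1), $\xi^{(e)}=(I-H_e)^{-1}\varepsilon^{(e)}$. Therefore
$$\Sigma^{(e)}-\Sigma^{(0)}=TM_eT^\top,\qquad M_e=(I-H_e)^{-1}(\Omega+\Lambda^{(e)})(I-H_e)^{-\top}-\Omega .$$
In particular, $\Delta_{ef,t}v=0$ if and only if $M_{ef,t}\,a=0$, where $M_{ef,t}=(1-t)M_e+tM_f$.

**Lemma A.1.** *If $a$ vanishes on $\mathcal I_e$, then*
$$M_ea=(I-H_e)^{-1}\Gamma^{(e)}T\Omega\,a .$$
*This vector is supported on $R_e$ and does not depend on $\Lambda^{(e)}$. If $a$ also vanishes on an upstream block $N$, then so does $M_ea$.*

*Proof.* We have $H_e^\top a=0$ and $\Lambda^{(e)}a=0$. Hence
$$M_ea=\{(I-H_e)^{-1}-I\}\Omega a=(I-H_e)^{-1}H_e\Omega a=H_e(I-H_e)^{-1}\Omega a .$$
The last form shows the support. Finally, $\Omega$, $T$ and $\Gamma^{(e)}$ all map $\mathbb R^{N^c}$ into itself, and hence so does $(I-H_e)^{-1}$. ∎

The next lemma is a consequence of Kronecker's normal form. We give a direct proof.

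**Lemma A.2.** *Let $A_0,A_1$ be real $k\times r$ matrices such that $\tau_0A_0+\tau_1A_1$ has rank $k$ for every nonzero $\tau\in\mathbb C^2$. For any distinct reals $t_0,\dots,t_k$, the kernels of $A_0+t_iA_1$ span $\mathbb R^r$.*

*Proof.* Suppose that $v\ne0$ is orthogonal to all these kernels. Then $v=(A_0+t_iA_1)^\top\lambda_i$ for nonzero vectors $\lambda_i\in\mathbb R^k$. Take a linear relation $\sum_{i\in S}c_i\lambda_i=0$ with minimal support $S$, and let $L=\operatorname{span}\{\lambda_i:i\in S\}$. Then
$$\Big(\sum_{i\in S}c_i\Big)v=A_1^\top\mu,\qquad \mu=\sum_{i\in S}c_it_i\lambda_i .$$
The relation on $S$ is unique up to scale, $|S|\ge2$, and the $t_i$ are distinct. So $\mu\ne0$. Since $A_1^\top$ is injective, $\sum c_i\neq0$ and $v\in A_1^\top L$.

It follows that $A_0^\top\lambda_i=v-t_iA_1^\top\lambda_i\in A_1^\top L$ for all $i\in S$. Thus $A_0^\top=A_1^\top Q$ on $L$ for some linear map $Q:L\to L$. A complex eigenvector of $Q$ contradicts the rank assumption. ∎

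### A.2 Proof of Theorem 4.1

Fix $e<f$. Let $(\mathcal I^t,R^t)$ denote $(\mathcal I_e,R_e)$ for $t=0$, $(\mathcal I_f,R_f)$ for $t=1$, and $(\mathcal I_e\cup\mathcal I_f,R_e\cup R_f)$ for $0<t<1$. There are finitely many pairs and grid points, so exceptional null sets may be treated one at a time.

**Part 1.** Fix $\Gamma^{(e)}$, $\Gamma^{(f)}$ and $t$. Split the coordinates into $(\mathcal I^t)^c$ and $\mathcal I^t$. By Lemma A.1,
$$M_{ef,t}=\begin{pmatrix}0&C^\top\\C&D\end{pmatrix},$$
where $C$ does not depend on the $\Lambda$'s.

Let $(a_1,a_2)$ be in the kernel. Then $a_2\in\ker C^\top$ and $Ca_1+Da_2=0$. So $b^\top Da_2=0$ for all $b\in\ker C^\top$. Hence $a_2=0$ whenever the form $D$ is nondegenerate on $\ker C^\top$.

The determinant of this restricted form is a polynomial in the free diagonal entries of $\Lambda^{(e)}$ and $\Lambda^{(f)}$. We show that it is not identically zero. The matrix $(I-H_e)^{-1}$ maps $\mathbb R^{\mathcal I_e}$ onto itself, and likewise for $f$. So adding $\lambda$ to all those diagonal entries adds to $D$ a positive definite matrix times $\lambda$. For large $\lambda$, $D$ is positive definite.

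By Fubini's theorem, for almost all interventions the kernel vanishes on $\mathcal I^t$, which contains $\mathcal I_e\cap\mathcal I_f$. This proves Part 1.

**Part 2.** Let $F=N^c$. Let $C_t(\Gamma)$ be the submatrix of $M_{ef,t}$ with rows $R^t\cap F$ and columns $F\setminus\mathcal I^t$. By Lemma A.1, it depends only on $\Gamma=(\Gamma^{(e)},\Gamma^{(f)})$, and its kernel $\mathcal K_t\subseteq\mathbb R^{F\setminus\mathcal I^t}$ is contained in $\ker M_{ef,t}$. It suffices to prove, for almost all $\Gamma$, that
$$\text{every }C_t\text{ has full row rank, and }\sum_{t\in\mathcal G}\mathcal K_t=\mathbb R^{F\setminus(\mathcal I_e\cap\mathcal I_f)}.\tag{A.1}$$

*Step 1. Linearization.* When $\det(C_tC_t^\top)\ne0$, the orthogonal projector onto $\mathcal K_t$ is a rational function of $C_t$. Property (A.1) says that these determinants are nonzero, and that the sum of the projectors is invertible on $\mathbb R^{F\setminus(\mathcal I_e\cap\mathcal I_f)}$. Since $C_t(\Gamma)$ is rational in $\Gamma$, it is enough to find one $\Gamma$ for which (A.1) holds.

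Property (A.1) is open in the matrices $C_t$, and it is unchanged when they are rescaled. As $\eta\to0$, the matrix $\eta^{-1}C_t(\eta\Gamma)$ converges to the corresponding submatrix $L_t$ of
$$\{(1-t)\Gamma^{(e)}+t\Gamma^{(f)}\}T\Omega .$$
So it suffices to find $\Gamma$ for which the matrices $L_t$ satisfy (A.1). From now on, $\mathcal K_t=\ker L_t$.

*Step 2. Independence along the whole pencil.* Let $g_c$ and $g'_c$ be row $c$ of $\Gamma^{(e)}T\Omega$ and of $\Gamma^{(f)}T\Omega$. Partition $(R_e\cup R_f)\cap F$ into $R_\cap$, $R'$ and $R''$, according to whether $c$ is a target in both environments, only in $e$, or only in $f$. For nonzero $\tau\in\mathbb C^2$, define linear forms on $\mathbb C^U$ by
$$h_c(\tau)=\tau_0g_c+\tau_1g_c'\ \ (c\in R_\cap),\qquad h_c=g_c\ \ (c\in R'),\qquad h_c=g'_c\ \ (c\in R'').$$
We claim that, for some real $\Gamma$, these forms are linearly independent for every $\tau$.

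Let $\Gamma$ range over its complex parameter space, of dimension $m$. Fix a nonempty set $J$, a point $\tau$, and coefficients $\lambda_c\ne0$ for $c\in J$. The linear map $\Gamma\mapsto\sum_{c\in J}\lambda_ch_c(\tau)$ has as its image the row space of $(T\Omega)_{P(J),U}$. Its kernel therefore has dimension $m-\rho(J)$.

Up to scaling, $\tau$ has one degree of freedom and $\lambda$ has $|J|-1$. Hence the parameters $\Gamma$ that admit a linear relation with support $J$ lie in an algebraic set of dimension at most
$$m-\rho(J)+|J|<m .$$
A finite union of such sets cannot contain all real points. This proves the claim. Fix such a real $\Gamma$. Every $L_t$ then has full row rank, already on the columns $U$.

*Step 3. The kernels span.* Let
$$\mathcal Z=\{a\in\mathbb R^U:h_c(a)=0\ \text{for }c\in R'\cup R''\}.$$
For $0<t<1$, $\mathcal K_t$ is the kernel on $\mathcal Z$ of the forms $g_c+t(g_c'-g_c)$, $c\in R_\cap$. By Step 2, this pencil satisfies the hypothesis of Lemma A.2. The grid has $d\ge|R_\cap|+1$ interior points, so the interior kernels span $\mathcal Z$.

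Now take any $a\in\mathbb R^U$. By independence at $\tau=(1,0)$, there is $a'\in\mathbb R^U$ with
$$g_c(a')=0\ \ (c\in R_\cap\cup R'),\qquad h_c(a')=h_c(a)\ \ (c\in R'').$$
Thus $a'\in\mathcal K_0$. Symmetrically, there is $a''\in\mathcal K_1\cap\mathbb R^U$ with $h_c(a'')=h_c(a)$ for $c\in R'$. Then $a-a'-a''\in\mathcal Z$. So $\sum_t\mathcal K_t$ contains $\mathbb R^U$.

Finally, let $j\in F\cap(\mathcal I_f\setminus\mathcal I_e)$. Since $L_0$ has full row rank on the columns $U$, some vector of $u_j+\mathbb R^U$ lies in $\mathcal K_0$. Hence $u_j\in\sum_t\mathcal K_t$. The same holds with $e$ and $f$ exchanged. This proves (A.1).

**Part 3.** The index $d$ belongs to no upstream block and no target set. So Parts 1 and 2 give $v^*\in\mathcal W\subseteq\mathcal V(\mathcal I_*)$.

Let $v=\sum_{j\notin\mathcal I_*}a_jv_j$, and let $\tilde a$ be $a$ with its last coordinate set to zero. By Condition 4.1, $B_{jd}=\Omega_{jd}=0$ for all $j\notin\mathcal I_*\cup\{d\}$. Therefore
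$$u_d^\top v=a_d,\qquad v^\top\Sigma^{(0)}v=a^\top\Omega a=a_d^2\,\Omega_{dd}+\tilde a^\top\Omega\tilde a .$$
Subject to $a_d=1$, this is minimized only at $\tilde a=0$, that is, at $v=v^*$. ∎

### A.3 Proof of Corollary 4.2

The proofs of Parts 1 and 2 do not use that $y$ is untargeted; the bound $|R_\cap|<d$ follows from Condition 4.2. So $\mathcal W_{ef}=\mathcal V(\mathcal I_e\cap\mathcal I_f)$. By the separation assumption, the intersection of those $\mathcal W_{ef}$ that contain $v_j$ is the line through $v_j$.

Let $L\ne\mathbb R^d$ be the span of the lines found so far. Start from $Z=\mathbb R^d$ and go through the pairs, replacing $Z$ by $Z\cap\mathcal W_{ef}$ whenever the result is not contained in $L$. The final $Z$ is spanned by rows of $I-B$, so it contains some $v_j\notin L$. Every pair with $v_j\in\mathcal W_{ef}$ was accepted, and hence $Z$ is the line through $v_j$. Repeating this $d$ times gives all the rows.

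If $B$ is acyclic, exactly one ordering of the rows has a nonzero diagonal, as in Shimizu et al. (2006). Normalizing that diagonal gives $I-B$, and then $\Omega=(I-B)\Sigma^{(0)}(I-B)^\top$. ∎

### A.4 Proof of Proposition 4.3

Let $U=\mathcal I^c$, $k=|\mathcal I|$ and $r=d-k$. In the coordinates $(U,\mathcal I)$, write
$$M_e=\begin{pmatrix}0&C_e^\top\\C_e&D_e\end{pmatrix}.$$
The rational map $\Gamma^{(e)}\mapsto C_e$ has derivative $\Gamma\mapsto(\Gamma T\Omega)_{\mathcal I,U}$ at zero. This derivative is onto, because $(T\Omega)_{U,U}$ is invertible. So any nonzero polynomial in the $C_e$ is nonzero for almost all interventions.

Call a subspace *neutral* if every $M_e$ vanishes on it as a bilinear form. We first find neutral subspaces of dimension $r$ that are arbitrarily close to $\mathbb R^U$ and do not contain $u_d$.

*Case (a).* We may assume that $C=C_1$ has full row rank and that its column $d$ has no zero entry. Write $\langle a,b\rangle=a^\top M_1b$. For $c\in\mathcal I$, let $f_c$ have $\mathcal I$-part $u_c$ and $U$-part $-\frac12C^{+}D_1u_c$, where $C^+$ is a right inverse of $C$. Then $\langle f_c,f_{c'}\rangle=0$ for all $c,c'$. For two distinct targets $c,c'$, the subspace
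$$\{a+\tau(\langle a,f_c\rangle f_{c'}-\langle a,f_{c'}\rangle f_c):a\in\mathbb R^U\}$$
is neutral, by antisymmetry. For $\tau\neq0$ it does not contain $u_d$, because $\langle u_d,f_c\rangle=C_{cd}\ne0$.

*Case (b).* Here $k\ge r+2$. The graph of a $k\times r$ matrix $\phi$ is neutral if and only if
$$\phi^\top C_e+C_e^\top\phi+\phi^\top D_e\phi=0,\qquad e=1,2 .$$
Let $\mathcal L(\phi)=(\phi^\top C_e+C_e^\top\phi)_{e=1,2}$. We claim that, generically, $\mathcal L$ maps onto pairs of symmetric matrices, and its kernel contains some $\phi$ with $\phi u_d\ne0$. Together these properties are the nonvanishing of a rational function of $(C_1,C_2)$, so one example suffices.

Let $C_1$ have the identity matrix in rows $1,\dots,r$, and let $C_2$ have it in rows $2,\dots,r+1$. All other rows are zero. Suppose that $X_1,X_2$ are symmetric and $C_1X_1+C_2X_2=0$. Then row $1$ of $X_1$ and row $r$ of $X_2$ vanish, and row $i+1$ of $X_1$ is minus row $i$ of $X_2$.

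If row $i$ of $X_1$ vanishes, then so does its column $i$. Hence column $i$ of $X_2$ vanishes, then row $i$ of $X_2$, and then row $i+1$ of $X_1$. By induction $X_1=X_2=0$. So the adjoint of $\mathcal L$ is injective, and $\mathcal L$ is onto. Also, the matrix whose only nonzero row is the last one, equal to $u_d^\top$, lies in $\ker\mathcal L$. This proves the claim.

The implicit function theorem now gives a curve of solutions $\phi(\tau)$ with $\phi(0)=0$ and $\phi'(0)u_d\ne0$. For small $\tau\neq0$, the graph of $\phi(\tau)$ does not contain $u_d$.

*Construction of the second model.* In the original coordinates, we have a subspace $\mathcal V'$ close to $\mathcal V(\mathcal I)$ on which all the forms $\Sigma^{(e)}$ agree, with $v^*\notin\mathcal V'$.

The vectors $v_j$, $j\in U$, are $\Sigma^{(0)}$-orthogonal, and only $v_d$ has a nonzero last coordinate. Project those with $j\ne d$ onto $\mathcal V'\cap u_d^\perp$, and project $v_d$ onto $\mathcal V'$. Apply Gram–Schmidt with respect to $\Sigma^{(0)}$, taking $d$ last. Rescale the resulting vectors $v'_j$ so that their $j$th coordinates equal one.

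In each environment $e\ge0$, the rows of $I-B-\Gamma^{(e)}$ indexed by $\mathcal I$ are $\Sigma^{(e)}$-orthogonal to $\mathcal V(\mathcal I)$. Project them onto the $\Sigma^{(e)}$-orthogonal complement of $\mathcal V'$, and rescale in the same way.

All these operations are small perturbations, so they give invertible matrices with unit diagonal. The rows indexed by $U$ are common to all environments. The corresponding noises have a common diagonal covariance matrix and are uncorrelated with the remaining noises. This is a model of the form (2.1) with the stated properties, and $v'_d\ne v^*$. ∎

## B Proofs for Non-asymptotic Results

### B.1 Proof of Theorem 4.4

Choose $C_0$ large enough. The sub-Gaussian covariance bound (Wainwright, 2019, Theorem 6.5) and a union bound give
$$\max_e\|\hat\Sigma^{(e)}-\Sigma^{(e)}\|\le\delta/2$$
with probability at least $1-e^{-\nu}$. We work on this event, on which $\|\hat\Delta_{ef,t}-\Delta_{ef,t}\|\le\delta$.

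Write $\Sigma=\Sigma^{(0)}$, $\hat\Sigma=\hat\Sigma^{(0)}$ and $|v|_\Phi=(v^\top\hat\Phi v)^{1/2}$. Let $\Pi$ be the orthogonal projector onto $\mathcal W$, and $\Pi^\perp=I-\Pi$.

*Step 1. Two bounds on the penalty.* For any $w$,
$$\|\Delta_{ef,t}w\|^2\le2\|\hat\Delta_{ef,t}w\|^2+2\delta^2\|w\|^2 .$$
By (3.1), this gives $\mathsf J(v)\le2|v|_\Phi^2$. For $v\in\mathcal W$, we may instead insert in (3.1) the decompositions that define $\ell$. We obtain
$$\|\Pi^\perp v\|\le\frac{\sqrt2}{s}|v|_\Phi\quad(v\in\mathbb R^d),\qquad |v|_\Phi\le\sqrt2\,\delta\ell\|v\|\quad(v\in\mathcal W).\tag{B.1}$$

*Step 2. The solution is close to $\mathcal W$.* Since $(2\kappa)^{-1}I\preceq\hat\Sigma\preceq2\kappa I$, we have $\|\hat w\|\le2\kappa$. Put
$$b=u_d-\hat\Sigma\hat w=\delta^{-1}\hat\Phi\hat w,\qquad\text{so that}\quad\|b\|\le5\kappa^2 .$$
For $v\in\mathcal W$, Cauchy–Schwarz and (B.1) give $b^\top v\le\sqrt2\,\ell\,|\hat w|_\Phi\|v\|$. Hence $\|\Pi b\|\le\sqrt2\,\ell\,|\hat w|_\Phi$, and
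$$|\hat w|_\Phi^2=\delta\,b^\top\hat w\le\delta\big(2\kappa\|\Pi b\|+5\kappa^2\|\Pi^\perp\hat w\|\big)\le5\sqrt2\,\kappa^2\omega\delta\,|\hat w|_\Phi .$$
It follows that
$$\max\{\|\Pi b\|,\ \|\Pi^\perp\hat w\|\}\le10\kappa^2\omega^2\delta .$$

*Step 3. The error within $\mathcal W$.* Let $w^*=v^*/\sigma^2$. The first-order condition for (4.1) is $\Pi\Sigma w^*=\Pi u_d$. Therefore
$$\Pi\Sigma(\Pi\hat w-w^*)=-\Pi b-\Pi(\hat\Sigma-\Sigma)\hat w-\Pi\Sigma\,\Pi^\perp\hat w .$$
The right side has norm at most $21\kappa^3\omega^2\delta$, and $\Pi\Sigma\Pi\succeq\kappa^{-1}\Pi$. Together with Step 2, this gives $\|\hat w-w^*\|\le31\kappa^4\omega^2\delta$.

Write $\sigma^2\hat w=v^*+h$. Then $\|h\|\le31\kappa^4\sigma^2\omega^2\delta\le1/2$. Since $\|v^*\|\ge1$,
$$\|\hat\beta-\beta^*\|=\frac{\|h-h_dv^*\|}{|1+h_d|}\le4\|v^*\|\,\|h\| .$$
This is the stated bound. ∎

### B.2 Proof of Theorem 4.5

Constants $c,C$ depend only on $(\kappa_0,\alpha,\theta)$ and may change from line to line.

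*Step 1. Norms.* By Jensen's inequality, $\mathbb E\|\Gamma^{(e)}\|$ is at most the expected norm of a full $d\times d$ matrix with independent $N(0,\theta^2/d)$ entries. That expectation is at most $2\theta$. Gaussian concentration gives $\|\Gamma^{(e)}\|\le3\theta$ for all $e$, with probability at least $1-Ke^{-d/2}$. On this event, $\|H_e\|\le1/2$, $\|M_e\|\le C$ and $cI\preceq\Sigma^{(e)}\preceq CI$.

*Step 2. A smallest singular value.* Fix $e<f$, and let $U=(\mathcal I_e\cup\mathcal I_f)^c$. Stack the rows $R_e$ of $\Gamma^{(e)}$ and the rows $R_f$ of $\Gamma^{(f)}$ into a matrix $Z$. It has at most $\alpha d/10$ rows. Put $G=Z(T\Omega)_{\cdot,U}$. We show that, with high probability,
$$\|G^\top\lambda\|\ge c\|\lambda\|\quad\text{for all }\lambda.\tag{B.2}$$

Fix a unit vector $\lambda$. The coordinates of $\zeta=Z^\top\lambda$ are independent centered Gaussians. Their variances are $\theta^2m_j/d$, where $0\le m_j\le1$ and $\sum_jm_j\ge\alpha d$. So the set $S=\{j:m_j\ge\alpha/2\}$ has at least $\alpha d/2$ elements.

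Let $\mathcal N=(\Omega T^\top)^{-1}\mathbb R^{U^c}$, which has dimension at most $\alpha d/10$. The smallest singular value of $\Omega T^\top$ is at least $\kappa_0^{-2}$, so
$$\|G^\top\lambda\|\ge\kappa_0^{-2}\operatorname{dist}(\zeta,\mathcal N).$$
This distance is at least the norm of the projection of $\zeta$ onto $\mathbb R^S\cap\mathcal N^\perp$. That subspace has dimension at least $0.4\alpha d$, and on it the projection has covariance at least $\theta^2\alpha/(2d)$ times the identity.

The bound $\mathbb P(\chi_k^2\le xk)\le(ex)^{k/2}$ now gives, for all small $\eta>0$,
$$\mathbb P(\|G^\top\lambda\|\le2\eta)\le(C\eta)^{0.4\alpha d}.$$
On the event of Step 1, $\|G\|\le C$. The unit sphere has an $(\eta/C)$-net with at most $(3C/\eta)^{0.1\alpha d}$ points. By a union bound, (B.2) holds with constant $\eta$, except with probability $(C\eta^3)^{0.1\alpha d}$. This is at most $e^{-cd}$ when $\eta$ is a small enough constant. Take a union bound over the pairs, and work on the resulting event.

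*Step 3. The bound on $s$.* Fix $e$, and write $R=R_e$, $A=\mathcal I_e\setminus R_e$, $O=\mathcal I_e^c$ and $M=M_e$. By Lemma A.1, $M_{O,O}=0$, $M_{A,O}=0$, and
$$M_{R,O}=(I-(H_e)_{R,R})^{-1}(\Gamma^{(e)}T\Omega)_{R,O}.$$
Thus $(Ma)_O=M_{R,O}^\top a_R$ for every $a$. The set $O$ contains the set $U$ of any pair involving $e$, so (B.2) gives $\|a_R\|\le C\|Ma\|$.

The rows of $H_e$ indexed by $A$ vanish, so $M_{A,A}=\Lambda^{(e)}_{A,A}$. Hence
$$(Ma)_A=\Lambda^{(e)}_{A,A}a_A+M_{A,R}a_R,$$
and $\|a_A\|\le C\|Ma\|$. Altogether, $\|a_{\mathcal I_e}\|\le C\|M_ea\|$.

Consequently, any decomposition $a=a'+a''$ satisfies
$$\|a_{\mathcal I_e\cap\mathcal I_f}\|^2\le C\big(\|M_ea'\|^2+\|M_fa''\|^2\big).$$
Minimizing over decompositions, summing over pairs and returning to the original coordinates gives
$$\operatorname{dist}(v,\mathcal V(\mathcal I_*))^2\le C\,\mathsf J(v).\tag{B.3}$$

*Step 4. The bound on $\ell$.* Let $a$ vanish on $\mathcal I_*$, and fix $e<f$. Let $b$ be $a$ with its coordinates in $\mathcal I_e$ set to zero, and let $b'=a-b$. Then $b$ vanishes on $\mathcal I_e$, and $b'$ vanishes on $\mathcal I_f$. By (B.2), there is $h\in\mathbb R^U$ with $\|h\|\le C\|a\|$ such that
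$$\Gamma^{(e)}T\Omega(b+h)=0,\qquad\Gamma^{(f)}T\Omega(b'-h)=0 .$$
By Lemma A.1, $a=(b+h)+(b'-h)$ is a decomposition into $\ker M_e$ and $\ker M_f$. Both terms have norm at most $C\|a\|$.

So $\mathcal V(\mathcal I_*)\subseteq\mathcal W$. Together with (B.3), this gives $\mathcal W=\mathcal V(\mathcal I_*)$ and $s\ge c$. Summing over the pairs gives $\ell^2\le CK^2$.

Under Condition 4.1, the argument for Part 3 of Theorem 4.1 yields (4.1). The error bound follows from Theorem 4.4, since $\omega\le CK$, $\sigma^2\le\kappa_0$ and $\|v^*\|\le\kappa_0$. ∎
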